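\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{cite}

\def\J{\mathrel{{\mathscr J}}}
\def\leqJ{\leq_{\mathscr J}}
\def\Ann#1{\mathrm{Ann}_S(#1)}
\def\Ind{\mathrm{Ind}}
\def\Coind{\mathrm{Coind}}
\def\F{\mathbb F}
\def\p{\varphi}

\newtheorem{Thm}{Theorem}
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title{On the irreducible representations of an arbitrary semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Clifford-Munn-Ponizovski{\u\i} theorem classifies the simple modules of a
finite semigroup by those of its maximal subgroups. We determine for which
semigroups and which base rings this classification is valid. In characteristic
zero it is valid if and only if there is no infinite descending chain of
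idempotents and every idempotent-free Rees factor is locally nilpotent. These
conditions are sufficient over every ring, but in positive characteristic they
are not necessary. For a semigroup violating them, the admissible commutative
base rings are described by one bound on transcendence degree for each prime,
and every system of bounds occurs. In particular, we obtain an infinite
two-generated semigroup whose contracted algebra is nil over every field of
positive characteristic.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}
Every simple module of a finite semigroup has an apex, which is a regular
$\J$-class, and the simple modules with a given apex correspond to the simple
modules of a maximal subgroup in that class. This theorem is due to Clifford,
Munn and Ponizovski{\u\i}; see~\cite[Chapter~5]{CP}. Ganyushkin, Mazorchuk and
Steinberg~\cite[Theorem~7]{GMS} derived it from a lemma of
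J.~A.~Green~\cite{Green} and thereby established it over every commutative ring
with unit. Versions over semirings~\cite{IRS} and for twisted category
algebras~\cite{LS} followed, again under a finiteness hypothesis. For infinite
semigroups there is a classical sufficient condition, going back to
Munn~\cite{Munn}: the principal ideals satisfy the minimal condition and the
non-null principal factors are completely ($0$-)simple. Accounts can be found
in~\cite[Chapter~5]{CP} and~\cite[Chapter~5]{Okninski}.

The purpose of this paper is to find the exact range of the theorem.
Theorem~\ref{main} gives a necessary and sufficient condition on an arbitrary
semigroup $S$ and an arbitrary, possibly non-commutative, base ring $K$. If $K$
has characteristic zero, the condition involves $S$ alone:
\begin{itemize}
\item[$(*)$] $S$ has no infinite descending chain of idempotents, and $I'/I$ is
locally nilpotent whenever $I\subseteq I'$ are ideals of $S$ such that
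$I'\setminus I$ contains no idempotent.
\end{itemize}
Thus $(*)$ characterizes the semigroups for which the theorem holds over all
base rings. One might expect $(*)$ to be the answer over each individual ring as
well. This is false for every commutative ring of positive characteristic.
Theorem~\ref{rings} shows that if $(*)$ fails, then the commutative rings over
which the theorem holds are determined by a function $d$ from the primes to
$\{0,1,\ldots,\infty\}$. For instance, it holds over a field of characteristic
$p$ and finite transcendence degree $m$ precisely when $m<d(p)$.
Theorem~\ref{realize} shows that every function $d$ arises from a two-generated
nil semigroup, so that nothing more can be said about this class of rings in
general.

Once the finiteness issues are settled, the simple modules are constructed
exactly as in~\cite{GMS}. The passage to $(*)$ uses a theorem of
Kozhukhov~\cite{Kozhukhov}: a semigroup whose contracted ring in characteristic
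zero is Jacobson radical must be locally nilpotent. Our examples show that this
theorem has no analogue in positive characteristic, even for nil algebras; we
know of no earlier example of this kind. They have to identify distinct nonzero
words, since a non-nilpotent Rees quotient of a finitely generated free
semigroup never has a nil contracted algebra (see~\cite[\S2]{DH}). The strategy
of making countably many matrices of linear forms nilpotent, each at its own
scale of word length, is borrowed from the work of
Smoktunowicz~\cite{Smok1,Smok2}. What permits us to carry it out with semigroup
relations is a zero-sum theorem of Olson~\cite{Olson}.

We now fix terminology. Let $S$ be a semigroup and let $S^1$ be $S$ with a new
identity adjoined. Write $s\leqJ t$ if $s\in S^1tS^1$, and $s\J t$ if
$s\leqJ t\leqJ s$. A $\J$-class is \emph{regular} if it contains an idempotent,
and $\mathscr U(S)$ denotes the poset of regular $\J$-classes. For a $\J$-class
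$J$, put $I_J=\{s\in S\mid J\nsubseteq S^1sS^1\}$. This is an ideal; we allow
ideals to be empty. The \emph{maximal subgroup} $G_e$ at an idempotent $e$ is
the group of units of $eSe$. Idempotents are ordered by $f\leq e$ if $f\in eSe$.
The next fact is standard, but we include its proof as $S$ may be infinite.

\begin{Fact}\label{idempotents}
Let $e$ be an idempotent of $S$ and $J$ its $\J$-class.
\begin{enumerate}
\item If $f\leqJ e$ is idempotent, then there is an injective homomorphism
$\p\colon fSf\to eSe$ with $\p(s)\J s$ for all $s\in fSf$.
\item If $J$ contains two distinct comparable idempotents, then it contains an
infinite chain of idempotents $e>e_1>e_2>\cdots$. Otherwise, $eSe\cap J=G_e$.
\end{enumerate}
Consequently, $S$ has no infinite descending chain of idempotents if and only if
$\mathscr U(S)$ satisfies the descending chain condition and no $\J$-class
contains two distinct comparable idempotents.
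\end{Fact}
\begin{proof}
For (1), write $f=ab$ with $a\in fSe$, $b\in eSf$ and put $\p(s)=bsa$. This is a
homomorphism and $a\p(s)b=s$.

If $J$ contains idempotents $g<h$, then embedding $hSh$ in $eSe$ by (1) gives an
idempotent $f<e$ in $J$. Applying (1) again gives
$\p\colon eSe\to fSf\subseteq eSe$, and then $e>\p(e)>\p^2(e)>\cdots$. If there
are no such $g,h$, let $s\in eSe\cap J$ and write $e=asb$ with $a,b\in eSe$.
Both $sba$ and $bas$ are idempotents of $eSe\cap J$, so both equal $e$. Hence
$s\in G_e$. The last statement follows because, by (1), a descending chain in
$\mathscr U(S)$ lifts to a descending chain of idempotents.
\end{proof}

By a \emph{base ring} we mean a nonzero associative ring $K$ with unit. Its
subrings are required to contain the unit, and it has \emph{characteristic zero}
if it contains $\mathbb Z$. If $N$ is a semigroup with zero, then $K_0N$ is the
contracted semigroup ring, with $K$-basis $N\setminus\{0\}$. It is an ideal of
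the unital ring $K_0N^1$. We call $N$ \emph{$K$-radical} if $K_0N$ is a Jacobson
radical ring.

\begin{Fact}\label{radical}
For an ideal $B$ of a unital ring $A$, the following are equivalent:
\begin{enumerate}
\item $B$ is a Jacobson radical ring;
\item $B$ annihilates all simple $A$-modules;
\item $1-x$ has a right inverse in $A$ for all $x\in B$.
\end{enumerate}
Nil rings are radical, as are ideals of, quotients of and matrix rings over
radical rings.
\end{Fact}

A semigroup $N$ with zero is \emph{nil} if each element has a power equal to
$0$. It is \emph{locally nilpotent} if for each finite $F\subseteq N$ there is
$n$ with $F^n\subseteq\{0\}$; in that case $N$ is $K$-radical for every $K$. For
ideals $I\subseteq I'$ of $S$, the Rees factor $N=I'/I$ is the set
$(I'\setminus I)\cup\{0\}$, products falling in $I$ being replaced by $0$. Thus
$K_0N=KI'/KI$. We call $N$ an \emph{idempotent-free factor} of $S$ if
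$I'\setminus I$ contains no idempotent.

\section{Apexes and Construction of Simple Modules}
Fix a semigroup $S$ and a base ring $K$. A \emph{$KS$-module} is a unital right
$KS^1$-module $M$. It is \emph{simple} if it is simple over $KS^1$ and
$MS\neq0$. Put $\Ann M=\{s\in S\mid Ms=0\}$. As in~\cite{GMS}, a regular
$\J$-class $J$ is the \emph{apex} of $M$ if $\Ann M=I_J$. An apex is unique when
it exists. Choose an idempotent $e_J$ in each $J\in\mathscr U(S)$ and write
$G_J=G_{e_J}$.

\begin{Def}[CMP property]
We say that $S$ has the Clifford-Munn-Ponizovski{\u\i} property, or CMP
property, over $K$ if every simple $KS$-module $M$ has an apex $J$ and $Me_J$ is
a simple $KG_J$-module.
\end{Def}

We shall see that this does not depend on the choice of the $e_J$ and that it
implies the rest of the classical theorem. We begin with the existence of
apexes, which for finite $S$ is~\cite[Theorem~5]{GMS}.

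\begin{Thm}\label{apex}
Every simple $KS$-module has an apex if and only if $\mathscr U(S)$ satisfies
the descending chain condition and every idempotent-free factor of $S$ is
$K$-radical.
\end{Thm}
\begin{proof}
Assume the two conditions, let $M$ be simple and put $Z=\Ann M$. If $I$ is an
ideal with $I\nsubseteq Z$, then $I\setminus Z$ contains an idempotent. Indeed,
otherwise $KI/K(I\cap Z)$ would be a radical ideal of $KS^1/K(I\cap Z)$ and
would annihilate $M$. In particular, there are regular $\J$-classes outside $Z$.
Let $J$ be minimal among them. Clearly $Z\subseteq I_J$. Let $s\notin Z$. Since
$MsKS^1=M$ and $Me_J\neq0$, there is $u\in S^1$ with $sue_J\notin Z$. The ideal
generated by $sue_J$ contains an idempotent $f\notin Z$. As $f\leqJ e_J$,
minimality gives $f\in J$, and as $f\leqJ s$, we get $s\notin I_J$. Thus
$Z=I_J$.

Conversely, assume that all simple modules have an apex. If a factor $I'/I$ is
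not $K$-radical, then Fact~\ref{radical} provides a simple module $M$ with
$MI=0$ and $MI'\neq0$. Its apex lies in $I'\setminus I$, so the factor is not
idempotent-free.

Finally, suppose that $J_1>J_2>\cdots$ is an infinite chain in $\mathscr U(S)$.
Choose idempotents $e_n\in J_n$ with $e_1>e_2>\cdots$ and put
$I=\bigcap_n I_{J_n}$. The right ideal
\[KI+\sum_{n\geq1}(1-e_n)KS^1\]
of $KS^1$ is proper. For if $1=x+\sum_{n\leq m}(1-e_n)y_n$ with $x\in KI$, then
$e_m=e_mx\in KI$, whereas $e_m\notin I$. Factoring by a maximal right ideal
containing it, we obtain a simple module $M$ with $MI=0$ and $Me_n\neq0$ for all
$n$. Let $J$ be its apex. Then $J\nsubseteq I$, so $J\geq J_m$ for some $m$. But
$Me_{m+1}\neq0$ gives $J\leq J_{m+1}$, a contradiction.
\end{proof}

Next we consider the modules with a fixed apex. We use Green's lemma in the form
proved in~\cite[Lemma~6]{GMS}; see also~\cite[6.2]{Green}.

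\begin{Lemma}[Green]\label{green}
Let $e$ be an idempotent of a ring $A$. Then $M\mapsto Me$ induces a bijection
from the isomorphism classes of simple $A$-modules with $Me\neq0$ to those of
simple $eAe$-modules. The simple module corresponding to $V$ is the quotient of
$V\otimes_{eAe}eA$ by its unique maximal submodule $\{w\mid wAe=0\}$. It is also
the unique minimal submodule $\mathrm{Hom}_{eAe}(Ae,V)eA$ of
$\mathrm{Hom}_{eAe}(Ae,V)$.
\end{Lemma}

Put $A_J=KS^1/KI_J$. The simple $KS$-modules with apex $J$ are exactly the
simple $A_J$-modules not annihilated by $e_J$.

\begin{Lemma}\label{local}
For $J\in\mathscr U(S)$, the following are equivalent:
\begin{enumerate}
\item $J$ does not contain two distinct comparable idempotents;
\item $Me_J$ is a simple $KG_J$-module for every simple $KS$-module $M$ with
apex $J$.
\end{enumerate}
If they hold, then $e_JA_Je_J=KG_J$.
\end{Lemma}
\begin{proof}
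Write $e=e_J$ and $T=eSe$. As $T\cap I_J=T\setminus J$, we have
$eA_Je=KT/K(T\setminus J)$. Under (1) this ring is $KG_J$ by
Fact~\ref{idempotents}, and (2) follows from Lemma~\ref{green}.

If (1) fails, there is an idempotent $f<e$ in $J$. Let $T'$ be the right ideal
of $T$ consisting of the elements with no right inverse in $T$. It contains $f$
and $T\setminus J$. The map $KT\to K$ that sums the coefficients of the elements
of $T\setminus T'$ sends $e$ to $1$ and vanishes on the right ideal
\[KT'+\sum_{g\in G_J}(e-g)KT,\]
which is therefore proper. Hence there are a simple $eA_Je$-module $W$ and
$0\neq v\in W$ such that $vf=0$ and $vg=v$ for all $g\in G_J$. By
Lemma~\ref{green}, we may take $W=Me$ with $M$ simple of apex $J$. Now $vK$ is a
nonzero $KG_J$-submodule of $W$ annihilated by $f$, while $Wf=Mf\neq0$. So $W$
is not simple over $KG_J$.
\end{proof}

The last ingredient concerns radical semigroup rings. Part (3) is Kozhukhov's
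theorem~\cite{Kozhukhov}, and for part (1) compare~\cite{Zhuchin}. We prove all
three parts together.

\begin{Lemma}\label{subring}
Let $N$ be a $K$-radical semigroup with zero. Then:
\begin{enumerate}
\item $N$ is nil;
\item $N$ is $L$-radical for every subring $L$ of $K$;
\item if $K$ has characteristic zero, then $N$ is locally nilpotent.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $s\in N$ is not nilpotent. Let $C$ be the set of $u\in N^1$ such
that $s^iu=s^j$ for some $i,j\geq0$. Then $1\in C$, $0\notin C$, and $u\in C$ if
and only if $su\in C$. Summing the coefficients of the elements of $C$ shows
that $y=1+sy$ has no solution in $K_0N^1$. This proves (1).

For nonzero $u,v\in N^1$, write $u\succ v$ if $v\in Nu$. This is a strict
partial order, since $u=au$ with $a\in N$ implies $u=a^nu=0$ for large $n$. Let
$x=\sum x_aa\in L_0N$ and let $y=\sum y_uu\in K_0N^1$ satisfy $y=1+xy$. Then
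\begin{equation}\label{triangular}
y_v=\delta_{v,1}+\sum_{au=v}x_ay_u,
\end{equation}
where only elements $u\succ v$ occur on the right. Induction along $\succ$ in
the finite support of $y$ shows that all $y_v$ lie in $L$. This proves (2).

For (3), let $F\subseteq N\setminus\{0\}$ be finite and take $x=\sum_{a\in F}a$.
The same induction shows that the $y_v$ are non-negative integers. By
\eqref{triangular}, $y_1=1$ and $y_{au}\geq y_u$ whenever $a\in F$ and
$au\neq0$. Hence the support of $y$ contains all nonzero products of elements of
$F$. The $n$ suffixes of a nonzero product of length $n$ form a chain for
$\succ$, so $n$ is at most the size of this support.
\end{proof}

We can now state the main theorem. For a $KG_J$-module $V$ put
\begin{align*}
\Ind_J(V)&=V\otimes_{KG_J}e_J(KS/KI_J),\\
\Coind_J(V)&=\mathrm{Hom}_{KG_J}((KS/KI_J)e_J,V).
\end{align*}

\begin{Thm}\label{main}
Let $S$ be any semigroup and $K$ any base ring. The following are equivalent:
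\begin{enumerate}
\item[(a)] $S$ has the CMP property over $K$;
\item[(b)] $S$ has no infinite descending chain of idempotents, and all its
idempotent-free factors are $K$-radical.
\end{enumerate}
Condition $(*)$ implies {\rm(a)} and {\rm(b)}, and is equivalent to them if $K$
has characteristic zero. Moreover, if {\rm(a)} holds, $J\in\mathscr U(S)$ and
$V$ is a simple $KG_J$-module, then:
\begin{enumerate}
\item up to isomorphism there is a unique simple $KS$-module $M$ with apex $J$
and $Me_J\cong V$;
\item $\{w\in\Ind_J(V)\mid wKSe_J=0\}$ is the unique maximal submodule of
$\Ind_J(V)$, and the quotient by it is isomorphic to $M$;
\item $\Coind_J(V)e_JKS$ is the unique minimal submodule of $\Coind_J(V)$, and
it is isomorphic to $M$.
\end{enumerate}
Consequently, under {\rm(a)} the simple $KS$-modules are in bijection with the
pairs $(J,V)$, where $J\in\mathscr U(S)$ and $V$ is a simple $KG_J$-module, all
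modules being taken up to isomorphism.
\end{Thm}
\begin{proof}
By Theorem~\ref{apex} and Lemma~\ref{local}, (a) holds if and only if all
idempotent-free factors are $K$-radical, $\mathscr U(S)$ satisfies the
descending chain condition, and no $\J$-class contains two distinct comparable
idempotents. By Fact~\ref{idempotents}, this is (b). Locally nilpotent
semigroups are $K$-radical, and the converse holds in characteristic zero by
Lemma~\ref{subring}. This gives the assertions about $(*)$. Under (a) we have
$e_JA_Je_J=KG_J$, so (1)--(3) are Lemma~\ref{green} for the ring $A_J$.
\end{proof}

For two large classes of semigroups, the condition on factors is automatic.

\begin{Cor}\label{regular}
A regular or locally finite semigroup has the CMP property over a given base
ring if and only if it has no infinite descending chain of idempotents.
\end{Cor}
\begin{proof}
In a regular semigroup each $\J$-class contains an idempotent, so the
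idempotent-free factors are zero. In the locally finite case, it suffices to
recall that a finite semigroup whose only idempotent is a zero is nilpotent.
\end{proof}

In particular, the minimal condition on principal ideals is not needed. It fails
for the interval $[0,1]$ with the operation $\min(x+y,1)$, but this semigroup is
locally finite and has only two idempotents.

\section{Dependence on the Base Ring}
For a prime $p$ and $m\geq0$, put $R_{p,m}=\F_p[t_1,\ldots,t_m]$. These rings
turn out to control all commutative base rings of positive characteristic.
Embeddings of rings are understood to be unital, so $R_{p,0}$ embeds in $K/pK$
exactly when $pK\neq K$.

\begin{Lemma}\label{reduction}
Let $K$ be a commutative base ring of positive characteristic. A semigroup $N$
with zero is $K$-radical if and only if it is $R_{p,m}$-radical for all $p,m$
such that $R_{p,m}$ embeds in $K/pK$.
\end{Lemma}
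\begin{proof}
The class of base rings $L$ for which $N$ is $L$-radical is closed under nonzero
quotients, matrix rings and directed unions by Fact~\ref{radical}, and under
subrings by Lemma~\ref{subring}. Necessity follows.

The class is also closed under passing from a commutative ring $R$ to a
commutative overring $D$ that is finitely generated as an $R$-module. Indeed,
choose an $R$-linear surjection $\pi\colon R^r\to D$. The endomorphisms $\beta$
of $R^r$ such that $\pi\beta=c\pi$ for some $c\in D$ form a subring of $M_r(R)$,
and $\beta\mapsto c$ maps this subring onto $D$.

Now assume the stated condition, and suppose that $M$ is a simple
$K_0N^1$-module with $MN\neq0$. By Schur's lemma, the annihilator of $M$ in $K$
is a prime ideal $\mathfrak p$. It contains a prime number $p$. By Noether
normalization, each finitely generated subring $D$ of $K/\mathfrak p$ is a
finitely generated module over a subring isomorphic to some $R_{p,m}$. Lifting
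the variables embeds $R_{p,m}$ in $K/pK$, and hence $N$ is $D$-radical. Taking
the union over $D$, we find that $N$ is $K/\mathfrak p$-radical. Thus $MN=0$, a
contradiction.
\end{proof}

Let $d_S(p)$ be the least $m\geq0$ such that $S$ does not have the CMP property
over $R_{p,m}$, with $d_S(p)=\infty$ if there is no such $m$.

\begin{Thm}\label{rings}
Let $S$ be a semigroup that does not satisfy $(*)$, and let $K$ be a commutative
base ring. Then $S$ has the CMP property over $K$ if and only if $K$ has
positive characteristic and, for each prime $p$ with $d_S(p)<\infty$, the ring
$R_{p,d_S(p)}$ does not embed in $K/pK$.

In particular, $S$ has the CMP property over a field $K$ of characteristic $p>0$
if and only if $d_S(p)=\infty$ or $\mathrm{tr.deg}_{\F_p}K<d_S(p)$.
\end{Thm}
\begin{proof}
Characteristic zero is excluded by Theorem~\ref{main}. If $K$ has positive
characteristic, then $pK\neq K$ for at least one prime $p$. Theorem~\ref{main}
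and Lemma~\ref{reduction} now show that $S$ has the CMP property over $K$ if and
only if it has this property over each $R_{p,m}$ that embeds in $K/pK$. It
remains to note that if $R_{p,m}$ embeds in $K/pK$, then so does $R_{p,m'}$ for
$m'\leq m$.
\end{proof}

Over fields of infinite transcendence degree, such as uncountable fields, the
criterion can again be expressed in terms of $S$ alone. For a finite non-empty
set $F\subseteq S$, let $I(F)$ be the ideal generated by the idempotents of
$S^1FS^1$.

\begin{Cor}\label{counting}
Let $K$ be a field of infinite transcendence degree over $\F_p$. Then $S$ has
the CMP property over $K$ if and only if it has no infinite descending chain of
idempotents and, for each finite non-empty $F\subseteq S$, there is $n\geq1$ with
the following property. For every $s\in S\setminus I(F)$ and every multiset of
$n$ elements of $F$, the number of distinct arrangements of the multiset with
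product $s$ is divisible by $p$.
\end{Cor}
\begin{proof}
The factor $N_F=S^1FS^1/I(F)$ is idempotent-free. Let $R=\F_p[t_a\mid a\in F]$
and $x=\sum_{a\in F}t_aa\in R_0N_F$. The divisibility condition says that
$x^n=0$. If $S$ has the CMP property over $K$, then $N_F$ is $R$-radical by
Theorem~\ref{main} and Lemma~\ref{subring}. The component of degree $n$ in the
variables $t_a$ of a right inverse of $1-x$ is $x^n$. Hence $x$ is nilpotent.

Conversely, if $N=I'/I$ is idempotent-free and $F\subseteq I'$, then
$I(F)\subseteq I$. Specializing the $t_a$ in $x^n=0$ therefore shows that $K_0N$
is nil, and Theorem~\ref{main} applies.
\end{proof}

The same inclusion $I(F)\subseteq I$ shows that replacing ``divisible by $p$''
by ``zero'' gives back $(*)$. We do not have an equally explicit description of
the finite values of $d_S(p)$, and for non-commutative base rings of positive
characteristic our only criterion is Theorem~\ref{main}(b).

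\section{Construction of the Examples}
We now show that the invariant in Theorem~\ref{rings} is subject to no
restriction.

\begin{Thm}\label{realize}
Let $d$ be any function from the primes to $\{0,1,\ldots,\infty\}$. Then there
is an infinite two-generated nil semigroup $S$ that does not satisfy $(*)$ and
has $d_S=d$.
\end{Thm}

The proof requires the following case of Olson's theorem~\cite{Olson}, for which
we recall his argument.

\begin{Lemma}[Olson]\label{olson}
Let $V$ be an $\F_p$-vector space of dimension $D$ and let $Q>(p-1)D$ be a power
of $p$. Every family of $2Q-1$ vectors of $V$ has a subfamily of exactly $Q$
vectors with sum zero.
\end{Lemma}
\begin{proof}
The group algebra of $V\times\mathbb Z/Q\mathbb Z$ over $\F_p$ is isomorphic to
\[\F_p[x_1,\ldots,x_D,y]/(x_1^p,\ldots,x_D^p,y^Q).\]
Hence any product of $(p-1)D+Q$ elements of its augmentation ideal is zero. If
the given vectors are $v_j$ and $g_j=(v_j,1)$, it follows that
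$\prod_j(1-g_j)=0$. Looking at the coefficient of the identity, we see that some
non-empty subfamily of the $g_j$ has trivial product. Its size is a multiple of
$Q$ and is less than $2Q$.
\end{proof}

We first describe a family of semigroups. For $n\geq0$ consider the alphabet
$\Sigma_n=\{0,1,\ldots,n+1\}$. The construction depends on the choice, for each
$n$, of a non-empty set $X_n$ of words over $\Sigma_n$ of a common length
$h_n\geq1$.

We define recursively pairwise disjoint non-empty sets $B_n(i)$, $i\in\Sigma_n$,
of words over $\{a,b\}$ of a common length $\ell_n$. Their elements are called
\emph{$n$-blocks}. For a word $w=i_1\cdots i_k$ over $\Sigma_n$, write
$B_n(w)=B_n(i_1)\cdots B_n(i_k)$; distinct words $w$ give disjoint sets. Start
with $B_0(0)=\{a\}$ and $B_0(1)=\{b\}$. To pass from $n$ to $n+1$, consider the
distinct two-letter words
\[v_i=i\,0\quad(i\in\Sigma_n),\qquad v_{n+2}=0\,(n+1)\]
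over $\Sigma_n$, and put
\begin{equation}\label{blocks}
B_{n+1}(i)=\bigcup_{w\in X_n}B_n(0^{h_n+3}\,1\,w\,v_i\,1)
\qquad(i\in\Sigma_{n+1}).
\end{equation}
Thus $\ell_{n+1}=(2h_n+7)\ell_n$. Every $(n+1)$-block is a product of
$n$-blocks, and every $n$-block is a factor of an $(n+1)$-block.

Call a word over $\{a,b\}$ \emph{legal} if, for every $n$, it is a factor of a
product of $n$-blocks. All blocks are legal, and the illegal words form an
ideal. A \emph{move of level $n$} replaces a factor belonging to some $B_n(i)$
by another word of the same set $B_n(i)$. Moves of all levels generate a
length-preserving congruence $\sim$ on $\{a,b\}^+$.

\begin{Lemma}\label{structure}
For any choice of the sets $X_n$, the following hold.
\begin{enumerate}
\item Two distinct occurrences of $n$-blocks in a word never overlap.
\item Moves preserve legality, and each $B_n(i)$ is a $\sim$-class.
\item The Rees quotient $S$ of $\{a,b\}^+/{\sim}$ by the classes of illegal
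words is an infinite nil semigroup.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (1), we show by induction that no proper non-empty suffix of an $n$-block is
a prefix of an $n$-block. This is vacuous for $n=0$. Suppose that two
$(n+1)$-blocks overlap in this way. By induction, the length of the overlap is a
multiple of $\ell_n$. So a proper non-empty suffix of one word of the form
$0^{h_n+3}1wv_i1$ is a prefix of a word of the same form. It ends in $1$ and so,
being a prefix, it contains $0^{h_n+3}$. But $|wv_i|=h_n+2$, so no proper suffix
contains $0^{h_n+3}$.

By (1), an occurrence of a $k$-block in a product of $k$-blocks is one of the
factors of the product. Hence moves of level $k$ preserve each set $B_k(w)$. If
$n\geq k$, then each $B_n(w)$ is a union of such sets and is preserved as well.
Since legality need only be checked for large $n$, moves preserve legality. No
move of level greater than $n$ applies to an $n$-block, so $B_n(i)$ is a
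$\sim$-class. This proves (2), and shows that $S$ is well defined and infinite.

Finally, let $u$ be a non-empty word and choose $n$ with $\ell_n>|u|$. A legal
word of length at least $2\ell_n$ contains an $n$-block within its first
$2\ell_n$ letters. If a power of $u$ of length at least $2\ell_n+|u|$ were
legal, then shifting this block by $|u|$ would contradict (1).
\end{proof}

Write $[u]$ for the image of a word $u$ in $S$. Let $\omega$ be a homomorphism
from the free monoid on the $k$-blocks to the multiplicative monoid of a ring.
For $n\geq k$ and a word $w$ over $\Sigma_n$, put
$\omega_n(w)=\sum_{u\in B_n(w)}\omega(u)$. Then $\omega_n$ is multiplicative,
and \eqref{blocks} gives
\begin{equation}\label{recursion}
\omega_{n+1}(i)=\omega_n(0)^{h_n+3}\,\omega_n(1)
\Bigl(\sum_{w\in X_n}\omega_n(w)\Bigr)\omega_n(v_i)\,\omega_n(1).
\end{equation}
We shall choose the $X_n$ so that the middle sum eventually vanishes for
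matrices over $R_{p,m}$ with $m<d(p)$, but never vanishes for suitable weights
in $d(p)$ variables.

\begin{proof}[Proof of Theorem~\ref{realize}]
Call a triple $(p,m,\mu)$ a \emph{task} if $p$ is prime, $0\leq m<d(p)$ and
$\mu\colon\{a,b\}^*\to M_r(R_{p,m})$ is a monoid homomorphism for some $r\geq1$.
There are at most countably many tasks. Assign to each task $(p,m,\mu)$ a level
$n\geq m$, with different tasks receiving different levels. We choose the sets
$X_n$ recursively. If no task has level $n$, put $X_n=\{0\}$.

Suppose that $(p,m,\mu)$ has level $n$. The matrices $\mu_n(i)$, $i\in\Sigma_n$,
are already determined. Let $C$ bound the degrees of their entries. For $L\geq1$
and $\alpha\in\{0,\ldots,L\}^{m+1}$, consider the word
\[w_\alpha=1^{\alpha_1}2^{\alpha_2}\cdots(m+1)^{\alpha_{m+1}}\,
0^{(m+1)L-\sum_j\alpha_j}\]
over $\Sigma_n$. There are $(L+1)^{m+1}$ such words, all of length $(m+1)L$. The
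matrices $\mu_n(w_\alpha)$ lie in an $\F_p$-vector space of dimension
\[D=r^2\bigl(C(m+1)L+1\bigr)^m.\]
Take $L$ so large that $(L+1)^{m+1}\geq2p^2D$, and let $Q$ be the least power of
$p$ exceeding $(p-1)D$. Then $Q\leq p^2D$. By Lemma~\ref{olson}, we can choose a
set $X_n$ of words $w_\alpha$ such that
\begin{equation}\label{choice}
|X_n|=Q\qquad\text{and}\qquad\sum_{w\in X_n}\mu_n(w)=0.
\end{equation}

Let $S$ be the resulting semigroup. It is infinite, nil and generated by $[a]$
and $[b]$. Its only idempotent is $0$, so $S=S/\{0\}$ is an idempotent-free
factor. This factor is not locally nilpotent, and so $(*)$ fails. The contracted
ring of any idempotent-free factor of $S$ is a quotient of an ideal of $K_0S$.
By Theorem~\ref{main}, $S$ therefore has the CMP property over $K$ if and only
if it is $K$-radical. It remains to prove the two claims below.

\smallskip\noindent
\emph{Claim 1. If $m<d(p)$, then $S$ is $R$-radical for $R=R_{p,m}$.}

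First we show that, for every task $(p,m,\mu)$, the matrix
\[Z=\mu(a)[a]+\mu(b)[b]\in M_r(R_0S)\]
is nilpotent. Let $n$ be the level of the task. By \eqref{recursion} and
\eqref{choice}, $\mu_{n+1}(i)=0$ for all $i\in\Sigma_{n+1}$. A legal word $u$ of
length $2\ell_{n+1}$ contains an $(n+1)$-block. Write $u=u'cu''$, where
$c\in B_{n+1}(i)$ is the leftmost one. Every word of $u'B_{n+1}(i)u''$ is
equivalent to $u$ and, by Lemma~\ref{structure}(1), has its leftmost
$(n+1)$-block in the same position. Thus each $\sim$-class of legal words of
length $2\ell_{n+1}$ is a disjoint union of sets $u'B_{n+1}(i)u''$. The sum of
$\mu$ over such a set is $\mu(u')\mu_{n+1}(i)\mu(u'')=0$. Hence
\[Z^{2\ell_{n+1}}=\sum_{|u|=2\ell_{n+1}}\mu(u)[u]=0.\]

Now we use the usual linearization. Let $x=\sum_uc_u[u]\in R_0S$, where $u$ runs
over the non-empty words and almost all $c_u\in R$ are zero. Choose a finite
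prefix-closed set $P$ of words containing the empty word $\varepsilon$ and all
$u$ with $c_u\neq0$. For $z\in\{a,b\}$, let $\mu(z)$ be the $P\times P$ matrix
whose $(u,\varepsilon)$ entry is $c_{uz}$, whose $(u,uz)$ entry is $1$ when
$uz\in P$, and whose other entries are zero. The corresponding $Z$ is nilpotent,
so $1-Z$ is invertible over $R_0S^1$. The column $(y_u)_{u\in P}$ of its inverse
indexed by $\varepsilon$ satisfies
\[y_u=\delta_{u,\varepsilon}+\sum_zc_{uz}[z]y_\varepsilon
+\sum_{z\,:\,uz\in P}[z]y_{uz}.\]
Downward induction on $|u|$ gives
$y_u=\delta_{u,\varepsilon}+\sum_{u'\neq\varepsilon}c_{uu'}[u']y_\varepsilon$.
In particular, $y_\varepsilon=1+xy_\varepsilon$. This proves Claim~1.

\smallskip\noindent
\emph{Claim 2. If $q$ is prime and $k=d(q)<\infty$, then $S$ is not $R$-radical
for $R=R_{q,k}$.}

Put $\tau(i)=t_i$ for $1\leq i\leq k$, put $\tau(i)=1$ for $i=0$ and for $i>k$,
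and extend $\tau$ multiplicatively to words. Choose one block in each $B_k(i)$
and give it the weight $\tau(i)$. Give all other $k$-blocks the weight $0$. This
defines a homomorphism $\omega$ from the free monoid on the $k$-blocks to $R$.
We show that for each $n\geq k$ there is $0\neq\gamma_n\in R$ with
\begin{equation}\label{weights}
\omega_n(i)=\gamma_n\tau(i)\qquad(i\in\Sigma_n).
\end{equation}

We may take $\gamma_k=1$. Assume \eqref{weights} for $n$. Since
$\tau(n+1)=\tau(n+2)=1$, we have $\omega_n(v_i)=\gamma_n^2\tau(i)$ for all
$i\in\Sigma_{n+1}$. So \eqref{recursion} gives \eqref{weights} for $n+1$, with
\[\gamma_{n+1}=\gamma_n^{2h_n+7}\,\tau(1)^2\sum_{w\in X_n}\tau(w).\]
As $R$ is a domain, we need only check that the last sum is nonzero. If no task
has level $n$, it equals $1$. Suppose that $(p,m,\mu)$ has level $n$. If
$p\neq q$, then setting all the variables equal to $1$ turns the sum into
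$|X_n|$, which is a power of $p$ and so is nonzero in $\F_q$. If $p=q$, then
$m+1\leq k$, and the $\tau(w_\alpha)=t_1^{\alpha_1}\cdots t_{m+1}^{\alpha_{m+1}}$
are distinct monomials. This establishes \eqref{weights}.

Let $x=\sum_u\omega(u)[u]$, the sum being over all $k$-blocks. By
Lemma~\ref{structure}(2), the class $B_n(0)$ is a nonzero element of $S$, and
for $n\geq k$ its coefficient in $x^{\ell_n/\ell_k}$ is
$\omega_n(0)=\gamma_n\neq0$. Hence $x$ is not nilpotent. Now $R_0S^1$ is graded
by word length and $x$ is homogeneous of degree $\ell_k$. A right inverse of
$1-x$ would have the nonzero component $x^j$ in degree $j\ell_k$ for every $j$,
which is impossible. This proves Claim~2 and the theorem.
\end{proof}

As an application, we see that the hypothesis of characteristic zero in
Theorem~\ref{main} and in Kozhukhov's theorem cannot be dropped for any
commutative ring.

\begin{Cor}
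There is an infinite two-generated nil semigroup $S$ with the following
properties. It has the CMP property over a commutative base ring $K$ if and only
if $K$ has positive characteristic, and for all such $K$ the ring $K_0S$ is nil.
\end{Cor}
\begin{proof}
Take $d(p)=\infty$ for all $p$ in Theorem~\ref{realize}. The first assertion
follows from Theorem~\ref{rings}. If $K$ has positive characteristic, then so
does $K[t]$, and hence $S$ is $K[t]$-radical. For $x\in K_0S$, the element
$1-tx$ thus has a right inverse in $(K_0S^1)[t]$. The coefficient of $t^n$ in
this inverse is $x^n$, so $x$ is nilpotent.
\end{proof}

\end{document}
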